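\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathsf E}
\newcommand{\Sph}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Spherical averages without coding]{Convergence of spherical averages\\ for Fuchsian groups without symbolic coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

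\begin{abstract}
We give a short proof of the theorem of Bufetov, Klimenko and Series on almost sure convergence of spherical averages of $L\log L$ functions under an action of a Fuchsian group. No Markov coding or Markov operator is used. The proof combines the covering argument of Bowen and Nevo with the observation that horospherical coboundaries sum to zero over every sphere. It applies to all fundamental domains with even corners.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Formulation of the main result}
Fix a group $G$ and a finite generating set $G_0=G_0^{-1}$. Write $|g|$ for the word length and $S(n)$ for the set of elements of length~$n$. A measure-preserving action $g\mapsto T_g$ on a probability space $(X,\mu)$ gives rise to the spherical averages
\begin{equation*}
\Sph_n(f)=\frac1{\#S(n)}\sum_{g\in S(n)}f\circ T_g,\qquad f\in L^1(X,\mu).
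\end{equation*}
We are concerned with the class $L\log L(X,\mu)$ of those $f$ for which $|f|\log^+|f|$ is integrable.

In this paper $G$ is a Fuchsian group acting on the unit disk $\DD$, and $G_0$ is the set of side pairings of a finite-sided convex fundamental polygon~$\R$. We impose one condition, which goes back to \cite{BowSer}.

\begin{asm}\label{asm:R}
The polygon $\R$ has \emph{even corners}: the complete geodesic through any of its sides avoids the interior of $g\R$ for all $g\in G$.
\end{asm}

\begin{introthm}\label{thm:main}
Suppose that $G$ is non-elementary and that $\R$ satisfies Assumption~\ref{asm:R}. Given a measure-preserving action of $G$ on a Lebesgue probability space $(X,\mu)$, let $\I_{G_0^2}$ be the sigma-algebra of sets preserved by every $T_{g_1g_2}$ with $g_1,g_2\in G_0$. Then every $f\in L\log L(X,\mu)$ satisfies
\begin{equation*}
\lim_{n\to\infty}\Sph_{2n}(f)=\EE(f|\I_{G_0^2})\quad\text{almost surely and in $L^1$.}
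\end{equation*}
\end{introthm}

This theorem is due to Bufetov, Klimenko and Series \cite{BKS}, under a further hypothesis which excludes compact triangles and some compact quadrilaterals. Their proof constructs a reversible Markov coding of $G$ and shows that it is irreducible and aperiodic. It then compares powers of the associated Markov operator with powers of its adjoint by surgery on paths, and ends with a new convergence theorem for Markov operators. We need none of these steps, nor the further hypothesis. Apart from textbook material, the only result that we quote is Coornaert's estimate for the growth of a hyperbolic group.

The idea is as follows. Identify $G$ with an orbit in $\DD$, and allow the function being averaged to depend continuously on the position of $g$ in the closed disk. Thus we consider sums $\sum_{g\in S(n)}F(g)\circ T_g$ with $F\colon\overline\DD\to L^2(X,\mu)$. In a region of the disk where $|h^{-1}g|=|g|$, translation by $h^{-1}$ moves each point within its own sphere. This gives a supply of functions $F$, the \emph{coboundaries}, whose sums over all spheres are exactly zero. We show that any $f\in L^2$ with $\EE(f|\I_{G_0^2})=0$ can be approximated by sums of coboundaries, in mean with respect to a conformal measure on $\partial\DD$. A maximal inequality then controls the error.

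By duality, the approximation amounts to an ergodicity statement on the boundary. Its proof needs one special feature of the tessellation: some two arcs with ends in the limit set are separated by exactly one of its geodesics. This is evident when $\R$ has finite area, and takes a short argument otherwise.

\subsection{Organization of the paper}
Section~\ref{sec:defs} describes the word metric in terms of the tessellation and lists the facts that we quote. The two arcs are found in Section~\ref{sec:walls}. We construct the conformal measure in Section~\ref{sec:measure} and prove the ergodicity statement in Section~\ref{sec:erg}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from it and from the maximal inequality, Theorem~\ref{thm:max}, whose proof occupies Section~\ref{sec:max}.

\subsection{Historical remarks}
For free groups, mean convergence of spherical averages goes back to Guivarc'h \cite{Gui}. Pointwise convergence was obtained by Nevo \cite{Nevo} in $L^2$, by Nevo and Stein \cite{NS} in $L^p$, $p>1$, and by Bufetov \cite{Buf} in $L\log L$. Tao \cite{Tao} showed that it fails in~$L^1$. Ces\`aro convergence is proved in \cite{BufSer} for Fuchsian groups and in \cite{BKK} for hyperbolic groups, and a mean ergodic theorem for Markovian weights on a surface group in \cite{BBR}. All three papers use codings.

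The work closest to ours is that of Bowen and Nevo. In \cite{BN1} they reproved the theorem for free groups by means of the horospherical equivalence relation on the boundary. Our three ingredients, namely a covering argument, coboundaries for this relation, and its ergodicity, are taken from that paper. In \cite{BN2} they proved the maximal inequality for all non-elementary hyperbolic groups. Theorem~\ref{thm:max} is essentially a case of their result, and our proof is a version of theirs with a large finite shell in place of the boundary. Their pointwise theorem in \cite{BN2} integrates averages taken along horospheres, and so yields certain weighted averages on shells, under a hypothesis on the horofunction boundary. We obtain uniform weights on a single sphere by summing the coboundaries over the sphere itself (Lemma~\ref{lem:cob}) and by determining the period (Proposition~\ref{prop:four}).

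The measure in Section~\ref{sec:measure} comes from Patterson's construction \cite{Pat}, adapted to word metrics by Coornaert \cite{Coo}. In Section~\ref{sec:erg} we produce a period by comparing a Radon--Nikodym derivative at two points, as Bowen does in \cite{Bow}. That cross-ratios are periods is also familiar from the theory of geodesic flows, see \cite{Bab}. The last step of that section is a case of metric ergodicity of the boundary, for which see \cite{BF}.

\section{Definitions and notation}\label{sec:defs}

\subsection{Tiles and walls}
Our conventions on $\R$ are those of \cite{BKS}. It is closed in $\DD$, its angles are less than $\pi$, and a side may be paired with itself. It may have vertices on $\partial\DD$, and it may abut on arcs of $\partial\DD$. We call the interiors of these arcs \emph{free arcs}; they are not sides. The \emph{tiles} $g\R$, $g\in G$, form a locally finite tessellation, in which $g\R$ and $h\R$ share a side exactly when $g^{-1}h\in G_0$.

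We may assume that $0$ is interior to $\R$. Throughout, we \emph{identify $g\in G$ with the point $g(0)\in\DD$}. The word metric is $d(g,h)=|g^{-1}h|$, and $\rho$ is the Euclidean metric on~$\overline\DD$. The uniform probability measure on $S(n)$ is denoted by $\sigma_n$. It is invariant under $g\mapsto g^{-1}$. The letter $C$ stands for positive constants that depend only on $G$ and $\R$ and may change from line to line.

A \emph{wall} is a complete geodesic containing a side of a tile. By Assumption~\ref{asm:R}, the walls form a locally finite family, and the components of their complement are the interiors of the tiles. A point of $\overline\DD$ is \emph{generic} if it lies in the closure of no wall. The following fact also appears in \cite[Section~3]{BKS}.

\begin{lemma}\label{lem:dist}
The distance $d(g,h)$ is the number of walls separating $g$ from $h$. A geodesic segment that joins interior points of $g\R$ and $h\R$ and misses the vertices traces a shortest path of tiles.
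\end{lemma}

\begin{proof}
Each step to an adjacent tile crosses one wall, and every separating wall must be crossed. The segment crosses each separating wall once, and crosses no other wall.
\end{proof}

For a wall $\ell$, let $H_\ell$ be the component of $\overline\DD\setminus\overline\ell$ that does not contain~$0$. For $z,w\in\overline\DD$ and $g\in G$ put
\begin{equation*}
(z|w)=\#\{\ell: z,w\in H_\ell\},\qquad \beta(g,z)=|g|-2(g|z).
\end{equation*}
By Lemma~\ref{lem:dist}, for $g,x\in G$ we have
\begin{equation}\label{eq:gromov}
2(g|x)=|g|+|x|-d(g,x),\qquad \beta(g,x)=d(g,x)-|x|.
\end{equation}
So on $G$ these are the Gromov product and the Busemann cocycle. It also follows that the elements of even length form a subgroup $G^+$, which is generated by the products $g_1g_2$ with $g_1,g_2\in G_0$.

By local finiteness, only finitely many $H_\ell$ have Euclidean diameter greater than a given positive number. Hence $(\,\cdot\,|\,\cdot\,)$ is finite and constant near any pair of distinct generic points, and there are numbers $r_k\to0$ such that
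\begin{equation}\label{eq:close}
(z|w)\ge k\quad\Longrightarrow\quad\rho(z,w)\le r_k.
\end{equation}
The function $\beta(g,\cdot)$ involves only $|g|$ walls. It is bounded by $|g|$ in absolute value and is constant near every generic point.

\subsection{Standard facts}
We use the following without proof.
\begin{enumerate}[label={(F\arabic*)}]
\item\label{F1} The limit set $\Lambda\subset\partial\DD$, that is, the set of accumulation points of $G$, is perfect, and every orbit in $\Lambda$ is dense in $\Lambda$. If $\R$ has no free arc, then it has finite area and $\Lambda=\partial\DD$. See \cite{Bea}.
\item\label{F2} The group $G$ is cocompact or virtually free, and hence word hyperbolic \cite{BH}. That is, for some $\delta\ge0$ and all $x,y,z\in G$,
\begin{equation*}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta.
\end{equation*}
\item\label{F3} For any word metric on a non-elementary hyperbolic group there is $\lambda>1$ such that the ball of radius $n$ has between $C^{-1}\lambda^n$ and $C\lambda^n$ elements \cite[Th\'eor\`eme~7.2]{Coo}.
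\end{enumerate}
Since $\#S(n)$ is submultiplicative, \ref{F3} gives
\begin{equation}\label{eq:growth}
\lambda^n\le\#S(n)\le C\lambda^n.
\end{equation}

Let $\Lambda^*$ be the set of generic limit points. It is $G$-invariant, and $\Lambda\setminus\Lambda^*$ is countable. By \ref{F1}, an open set meeting $\Lambda$ therefore contains infinitely many points of~$\Lambda^*$. Letting $x\to\xi$ in \eqref{eq:gromov} gives the cocycle identity
\begin{equation}\label{eq:cocycle}
\beta(gh,\xi)=\beta(g,\xi)+\beta(h,g^{-1}\xi),\qquad \xi\in\Lambda^*.
\end{equation}

\begin{lemma}\label{lem:shadow}
For all $z\in G\cup\Lambda^*$, $n\ge0$ and real $k$,
\begin{equation}\label{eq:shadow}
\sigma_n\{g:(g|z)\ge k\}\le C\lambda^{-k}.
\end{equation}
If $z\in\Lambda^*$, then $(g|z)=n$ for some $g\in S(n)$.
\end{lemma}

\begin{proof}
A point $z\in\Lambda^*$ can be replaced by a nearby element of $G$ of length at least $n$ without changing $(g|z)$ for any $g\in S(n)$. So let $z\in G$, and fix a shortest word for it. Its prefix of length $n$ proves the second assertion.

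For the first we may assume that $k$ is an integer and $0\le k\le\min\{n,|z|\}$. Suppose $(g|z)\ge k$, and let $a$, $a'$ be the prefixes of length $k$ of shortest words for $g$ and~$z$. Applying \ref{F2} twice gives $(a|a')\ge k-2\delta$, that is, $d(a,a')\le4\delta$. There are thus at most $C$ choices for $a$, and at most $\#S(n-k)$ for $a^{-1}g$. Now use \eqref{eq:growth}.
\end{proof}

\section{Structure of the walls at infinity}\label{sec:walls}

A \emph{wedge} is a nonempty intersection $W=P\cap P'$ of two open half-planes bounded by walls. It is a half-plane, a sector between crossing walls, or a strip between disjoint walls. Its \emph{base} is the intersection of the open arcs of $\partial\DD$ on which $P$ and $P'$ abut. The base is nonempty, because half-planes over disjoint arcs are disjoint. It has at most two components, and it equals the interior of $\overline W\cap\partial\DD$ in~$\partial\DD$.

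\begin{lemma}\label{lem:wedge}
The base of every wedge meets $\Lambda$.
\end{lemma}

\begin{proof}
There is nothing to prove if $\Lambda=\partial\DD$. So assume that $\R$ has a free arc $J$. In particular, no tile is bounded. Call a wedge \emph{bad} if its base misses~$\Lambda$.

\smallskip
\noindent\textit{Step 1. A half-plane is not bad.} The convex hull of $\Lambda$ is $G$-invariant and has interior points, so it meets the interior of every tile. It therefore meets every open half-plane bounded by a wall, whereas a bad half-plane would be disjoint from it.

\smallskip
\noindent\textit{Step 2. A bad wedge contains finitely many tiles.} Otherwise one component $B$ of its base contains arcs $g_iJ$ for infinitely many $g_i\in G$. Let $I$ be the component of $\partial\DD\setminus\Lambda$ containing~$B$. The elements $g_ig_1^{-1}$ preserve $I$ and so fix both its ends. By discreteness they are powers of one hyperbolic element~$\gamma$. Hence the arcs $g_iJ$ accumulate at an end of~$I$. This point is then an end of $B$, and so an end of a wall~$m$. Unless $m$ is the axis of $\gamma$, the walls $\gamma^nm$, $n\in\ZZ$, accumulate on that axis, contrary to local finiteness. So $m$ is the axis, and it bounds a half-plane with base~$I$. This contradicts Step~1.

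\smallskip
\noindent\textit{Step 3.} Suppose that bad wedges exist, and take one, $W$, with the fewest tiles. It is a sector or a strip. A tile has at least three sides, since otherwise $G$ would be cyclic or generated by two involutions. So $W$ is not a single tile, and some wall $m$ meets it. If $m\cap W$ were unbounded, one of the two parts of $W\setminus m$ would be bounded by $m$ and at most one side of~$W$. That part would be a smaller bad wedge. Hence every wall meeting $W$ does so in a bounded segment joining its two sides.

In a sector such a segment would cut off a bounded region, and in a strip two such segments would enclose one. As no tile is bounded, $W$ is a strip met by exactly one wall. It thus consists of two three-sided tiles, glued along their only bounded side. By invariance, all tiles are paired in this way into strips, and each strip is adjacent to just two others. The ball of radius $n$ in $G$ then has at most $2(2n+1)$ elements, contrary to \eqref{eq:growth}.
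\end{proof}

\begin{prop}\label{prop:four}
There are distinct points $\zeta_1,\zeta_2,\xi_1,\xi_2\in\Lambda^*$ such that
\begin{equation}\label{eq:four}
(\zeta_1|\xi_1)-(\zeta_1|\xi_2)-(\zeta_2|\xi_1)+(\zeta_2|\xi_2)=1.
\end{equation}
\end{prop}

\begin{proof}
Fix a wall $m$, bounding half-planes $P_1$ and $P_2$. By Lemma~\ref{lem:wedge}, the base of $P_i$ contains a closed arc $I_i$ with distinct ends in~$\Lambda^*$. Only finitely many walls $\ell$ separate $I_1$ from $I_2$, since for each of them $H_\ell$ contains one of the arcs. Choose the arcs so that this number is least.

Suppose that a wall $m'\ne m$ separates them, and let $P_i'$ be its half-plane on the side of~$I_i$. One of $P_1\cap P_2'$ and $P_2\cap P_1'$ is nonempty, say the first. By Lemma~\ref{lem:wedge} its base contains a point of~$\Lambda^*$. Extend $I_1$ up to this point within the base of~$P_1$. Then $m'$ ceases to separate the arcs and no new wall separates them, which contradicts minimality. So $m$ is the only separating wall.

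Name the ends of $I_i$ as $\zeta_i,\xi_i$ so that the cyclic order is $\zeta_1,\xi_1,\xi_2,\zeta_2$. The left side of \eqref{eq:four} equals
\begin{equation*}
\sum_\ell\bigl(\one_{H_\ell}(\zeta_1)-\one_{H_\ell}(\zeta_2)\bigr)\bigl(\one_{H_\ell}(\xi_1)-\one_{H_\ell}(\xi_2)\bigr).
\end{equation*}
A term is $1$ exactly when $\ell$ separates $I_1$ from~$I_2$. A term $-1$ would require $\ell$ to separate $\{\zeta_1,\xi_2\}$ from $\{\xi_1,\zeta_2\}$, which the cyclic order forbids.
\end{proof}

\begin{remark}
Some input of this kind is necessary. The hyperbolic group $F_2\times\ZZ/2\ZZ$ with its standard generators also has a bipartite Cayley graph. Yet for its action on $\ZZ/2\ZZ$ and any $f$ of mean zero, $\Sph_n(f)=f/2$ for all $n\ge2$.
\end{remark}

\section{The conformal measure}\label{sec:measure}

\begin{lemma}\label{lem:nu}
There is a probability measure $\nu$ with support $\Lambda$ such that $\nu(\Lambda^*)=1$ and
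\begin{equation}\label{eq:conformal}
g_*\nu=\lambda^{-\beta(g,\cdot)}\nu\qquad\text{for all }g\in G.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be a weak limit point, as $N\to\infty$, of the probability measures
\begin{equation*}
\nu_N=Z_N^{-1}\sum_{|x|\le N}\lambda^{-|x|}\delta_x
\end{equation*}
on $\overline\DD$. By \eqref{eq:growth}, $Z_N\ge N$ and each sphere has $\nu_N$-mass at most $C/N$. Hence $\nu(\Lambda)=1$.

We first show that $\nu$ has no atoms. Fix $p\in\partial\DD$ and $k\ge1$. A ray from $0$ never recrosses a wall, so it meets the interior of at most one tile $a\R$ with $|a|=k$. The radial projections of these interiors to $\partial\DD$ are therefore disjoint open arcs, and some open arc around $p$ meets at most two of them. Let $U\subset\overline\DD\setminus\{0\}$ be the open cone over this arc. If $g\in S(n)\cap U$ and $n\ge k$, join $0$ to an interior point of $g\R$ in $U$ by a segment missing the vertices. By Lemma~\ref{lem:dist}, $d(a,g)=n-k$ for one of the at most two elements $a$ just singled out. Thus $\sigma_n(U)\le C\lambda^{-k}$ for all $n\ge k$. Since $\nu_N$ is a convex combination of the $\sigma_n$ with weights at most $C/N$, we get $\nu\{p\}\le\nu(U)\le C\lambda^{-k}$. So $\nu\{p\}=0$, and $\nu(\Lambda^*)=1$.

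By \eqref{eq:gromov}, the measures $g_*\nu_N$ and $\lambda^{-\beta(g,\cdot)}\nu_N$ agree outside the spheres $S(n)$ with $|n-N|\le|g|$. Their difference therefore tends to $0$ in total variation. Since $\beta(g,\cdot)$ is bounded and is continuous at $\nu$-almost every point, \eqref{eq:conformal} follows. The support of $\nu$ is then $G$-invariant, and equals $\Lambda$ by~\ref{F1}.
\end{proof}

Let $\sigma_n*\nu$ be the distribution of $g\xi$, or equally of $g^{-1}\xi$, when $(g,\xi)$ has distribution $\sigma_n\times\nu$.

\begin{lemma}\label{lem:compare}\quad
\begin{enumerate}[label={\upshape(\roman*)}]
\item For all $n$ we have $C^{-1}\nu\le\sigma_n*\nu\le C\nu$.
\item If $\varphi$ is a continuous map from $\overline\DD$ to a Hilbert space, then
\begin{equation*}
\iint\norm{\varphi(g\xi)-\varphi(g)}\,d\sigma_n(g)\,d\nu(\xi)\to0\quad\text{as }n\to\infty.
\end{equation*}
\item If $\varphi\ge0$ is a continuous function on $\overline\DD$, then
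\begin{equation*}
C^{-1}\!\int\varphi\,d\nu\le\liminf_{n\to\infty}\int\varphi\,d\sigma_n\le\limsup_{n\to\infty}\int\varphi\,d\sigma_n\le C\!\int\varphi\,d\nu.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:conformal}, the density of $\sigma_n*\nu$ at $\xi\in\Lambda^*$ is $\int\lambda^{2(g|\xi)-n}\,d\sigma_n(g)$. By Lemma~\ref{lem:shadow} it lies between $\lambda^n/\#S(n)$ and $C\sum_{k=0}^n\lambda^{k-n}$. This gives~(i).

Identity \eqref{eq:cocycle} gives $\beta(g,g\xi)=-\beta(g^{-1},\xi)$, that is, $(g|g\xi)=|g|-(g^{-1}|\xi)$. By \eqref{eq:shadow}, we have $(g|g\xi)\ge n/2$ outside a set of $(\sigma_n\times\nu)$-measure at most $C\lambda^{-n/2}$. Now (ii) follows from \eqref{eq:close} and uniform continuity. Finally, (i) and (ii) imply~(iii).
\end{proof}

\section{Ergodicity of the horospherical relation}\label{sec:erg}

The horospherical relation joins $\xi$ to $h^{-1}\xi$ whenever $\beta(h,\xi)=0$. We need its ergodicity with coefficients in a representation.

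\begin{prop}\label{prop:erg}
Let $\pi$ be an orthogonal representation of $G$ on a separable real Hilbert space $\HH$, and let $E\in L^2(\nu;\HH)$. Suppose that for every $h\in G$,
\begin{equation}\label{eq:invariant}
\pi(h)E(h^{-1}\xi)=E(\xi)\quad\text{for almost every $\xi$ with }\beta(h,\xi)=0.
\end{equation}
Then $E$ is almost everywhere equal to a single vector, and this vector is fixed by~$G^+$.
\end{prop}

\begin{proof}
We work on a $G$-invariant subset of $\Lambda^*$ of full measure on which \eqref{eq:invariant} holds without exception. Put $E_g(\xi)=\pi(g)E(g^{-1}\xi)$. If $\beta(g,\xi)=\beta(h,\xi)$, then $\beta(g^{-1}h,g^{-1}\xi)=0$ by \eqref{eq:cocycle}, and \eqref{eq:invariant} gives $E_g(\xi)=E_h(\xi)$.

The function $\beta(\cdot,\xi)$ changes by $\pm1$ along each edge of the Cayley graph, and by Lemma~\ref{lem:shadow} it is unbounded above and below. So it takes every integer value, and we may define measurable maps $\Phi_t$, $t\in\ZZ$, by
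\begin{equation*}
E_g(\xi)=\Phi_{\beta(g,\xi)}(\xi).
\end{equation*}
By \eqref{eq:cocycle}, $\pi(g)\Phi_t(g^{-1}\xi)=\Phi_{t+\beta(g,\xi)}(\xi)$. The functions $D_t(\xi)=\norm{\Phi_{t+2}(\xi)-\Phi_t(\xi)}$ therefore satisfy
\begin{equation}\label{eq:D}
D_t(g^{-1}\xi)=D_{t+\beta(g,\xi)}(\xi).
\end{equation}
The main point is to show that they vanish.

\smallskip
\noindent\textit{Step 1. For most long $g$, the map $E_g$ is nearly constant.} Precisely,
\begin{equation}\label{eq:flat}
\iiint\norm{E_g(\xi)-E_g(\eta)}\,d\sigma_n(g)\,d\nu(\xi)\,d\nu(\eta)\to0\quad\text{as }n\to\infty.
\end{equation}
Indeed, the integrand equals $\norm{E(g^{-1}\xi)-E(g^{-1}\eta)}$. By Lemma~\ref{lem:compare}(i), replacing $E$ with a continuous map $\varphi\colon\overline\DD\to\HH$ changes the integral by at most $C\int\norm{E-\varphi}\,d\nu$, which can be made arbitrarily small. For $\varphi$ the integral tends to $0$ by Lemma~\ref{lem:compare}(ii).

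\smallskip
\noindent\textit{Step 2. $D_t\to0$ in measure as $t\to+\infty$.} Take the points of Proposition~\ref{prop:four} and put $m_{ij}=(\zeta_i|\xi_j)$. Choose open neighbourhoods $U_i$ of $\zeta_i$ and $V_j$ of $\xi_j$ in $\overline\DD$ such that $(\,\cdot\,|\,\cdot\,)=m_{ij}$ on $U_i\times V_j$. Then $\nu(V_j)>0$, and $\liminf_n\sigma_n(U_i)>0$ by Lemma~\ref{lem:compare}(iii). For $g\in S(n)\cap U_i$ we have $E_g=\Phi_{n-2m_{ij}}$ on~$V_j$. Restrict the integral \eqref{eq:flat} to $U_i\times V_1\times V_2$, and write $t=n-2m_{i2}$ and $p_i=2(m_{i2}-m_{i1})$. For $i=1,2$ we obtain
\begin{equation*}
\iint_{V_1\times V_2}\norm{\Phi_{t+p_i}(\xi)-\Phi_t(\eta)}\,d\nu(\xi)\,d\nu(\eta)\to0\quad\text{as }t\to+\infty.
\end{equation*}
By \eqref{eq:four}, $p_2-p_1=2$. The triangle inequality now gives $\int_{V_1}D_t\,d\nu\to0$. Since $\beta(g,\cdot)$ takes finitely many values, \eqref{eq:D} and \eqref{eq:conformal} show that $D_t\to0$ in measure on each translate~$gV_1$. These translates cover $\Lambda$ by~\ref{F1}.

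\smallskip
\noindent\textit{Step 3. $D_t=0$ almost everywhere for each $t$.} Let $\eps>0$ and $k\ge1$. By Lemma~\ref{lem:compare}(i), \eqref{eq:D} and \eqref{eq:shadow},
\begin{align*}
C^{-1}\nu\{D_t>\eps\}&\le(\sigma_n\times\nu)\bigl\{(g,\xi):D_{t+n-2(g|\xi)}(\xi)>\eps\bigr\}\\
&\le C\lambda^{-k}+\sum_{j=0}^{k-1}\nu\{D_{t+n-2j}>\eps\}.
\end{align*}
Let $n\to\infty$, using Step~2, and then let $k\to\infty$.

\smallskip
\noindent\textit{Step 4.} Thus $\Phi_t=\Phi_0=E$ for all even~$t$. As $\beta(g,\xi)$ has the parity of $|g|$, we get $E_g=E$ almost everywhere for all $g\in G^+$. Taking $n$ even in \eqref{eq:flat} shows that $E$ is almost everywhere constant. The equality $E_g=E$ then says that its value is fixed by~$G^+$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The maximal inequality}
Put $Mf=\sup_{n\ge0}\Sph_{2n}(|f|)$. The next result is proved in Section~\ref{sec:max}, using Section~\ref{sec:defs} only.

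\begin{thm}[cf.\ {\cite[Theorem~1.1]{BN2}}]\label{thm:max}
For all $f\in L\log L(X,\mu)$ and $\eps>0$,
\begin{equation*}
\norm{Mf}_1\le C\eps+C\int|f|\log^+(|f|/\eps)\,d\mu.
\end{equation*}
\end{thm}

Taking $\eps=\norm f_2$ and using $\log^+t\le t$, we get
\begin{equation}\label{eq:max2}
\norm{Mf}_1\le C\norm f_2.
\end{equation}

\subsection{Spherical sums of coboundaries}
It suffices to treat real functions. Let $\HH=L^2(X,\mu)$ and $\pi(g)u=u\circ T_g^{-1}$. Then $\EE(\,\cdot\,|\I_{G_0^2})$ is the orthogonal projection onto the vectors fixed by~$G^+$.

For $h\in G$, let $O_h$ be the interior in $\overline\DD$ of the set where $\beta(h,\cdot)=0$. It contains every generic point of that set. A \emph{coboundary} is a map $B\colon\overline\DD\to\HH$ of the form
\begin{equation*}
B(z)=\varphi(z)\,u-\varphi(hz)\,\pi(h)^{-1}u,
\end{equation*}
where $h\in G$, $u\in\HH$, and $\varphi$ is a continuous function on $\overline\DD$ vanishing outside~$O_h$.

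\begin{lemma}\label{lem:cob}\quad
\begin{enumerate}[label={\upshape(\roman*)}]
\item Every coboundary satisfies $\sum_{g\in S(n)}B(g)\circ T_g=0$ for all~$n$.
\item If $f\in\HH$ and $\EE(f|\I_{G_0^2})=0$, then the constant map $f$ lies in the closed linear span of the coboundaries in $L^2(\nu;\HH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Renaming $hg$ as $g$ in the second term, we find that the sum in (i) equals
\begin{equation*}
\sum_{|g|=n}\varphi(g)\,\pi(g)^{-1}u-\sum_{d(h,g)=n}\varphi(g)\,\pi(g)^{-1}u.
\end{equation*}
This is zero, because $d(h,g)=|g|$ whenever $\varphi(g)\ne0$.

For (ii), let $E\in L^2(\nu;\HH)$ be orthogonal to all coboundaries. By \eqref{eq:conformal}, $h_*\nu=\nu$ on $O_h$, so
\begin{equation*}
0=\int\langle B,E\rangle\,d\nu=\int\varphi(\xi)\,\bigl\langle u,\,E(\xi)-\pi(h)E(h^{-1}\xi)\bigr\rangle\,d\nu(\xi).
\end{equation*}
As $\varphi$ and $u$ are arbitrary, $E$ satisfies \eqref{eq:invariant}. By Proposition~\ref{prop:erg}, $E$ is a constant vector fixed by $G^+$, and so it is orthogonal to~$f$.
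\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\quad

\smallskip
\noindent\textit{Step 1. Almost sure convergence for $f\in L^2$.} The averages $\Sph_{2n}$ fix $\EE(f|\I_{G_0^2})$, so we may assume that this function is zero. Let $\eps>0$. By Lemma~\ref{lem:cob}, subtracting a suitable sum of coboundaries from $f$ leaves a map $F$ such that
\begin{equation*}
\int\norm{F}_2\,d\nu<\eps,\qquad \Sph_n(f)=\frac1{\#S(n)}\sum_{g\in S(n)}F(g)\circ T_g\quad\text{for all }n.
\end{equation*}
This map is a finite sum $F(z)=\sum_i\varphi_i(z)u_i$ with $\varphi_i$ continuous and $u_i\in\HH$. Put $w=\sum_i|u_i|$.

Each $g\in S(k+n)$ can be written as $ab$ with $a\in S(k)$ and $b\in S(n)$, and then $(a|g)=k$. By \eqref{eq:close} and uniform continuity, $|F(g)|\le|F(a)|+\theta_kw$ pointwise on $X$, where the numbers $\theta_k\to0$ do not depend on $n$ or~$g$. Also $\#S(k)\,\#S(n)\le C\,\#S(k+n)$ by \eqref{eq:growth}. Summing over all pairs $(a,b)$, we obtain
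\begin{equation*}
|\Sph_{k+n}(f)|\le C\,\Sph_n(f_k),\qquad\text{where}\quad f_k=\frac1{\#S(k)}\sum_{a\in S(k)}\bigl(|F(a)|+\theta_kw\bigr)\circ T_a.
\end{equation*}
By Lemma~\ref{lem:compare}(iii), for all large $k$,
\begin{equation*}
\norm{f_k}_2\le\int\norm{F}_2\,d\sigma_k+\theta_k\norm w_2\le C\eps.
\end{equation*}
Fix an even such~$k$. Then \eqref{eq:max2} yields
\begin{equation*}
\Bigl\|\limsup_{n\to\infty}|\Sph_{2n}(f)|\Bigr\|_1\le C\norm{Mf_k}_1\le C\eps.
\end{equation*}
As $\eps$ is arbitrary, $\Sph_{2n}(f)\to0$ almost surely.

\smallskip
\noindent\textit{Step 2. The general case.} Let $f\in L\log L$ and put $v_j=f\one_{\{|f|>j\}}$. Step~1 applies to the bounded function $f-v_j$. Hence, by Theorem~\ref{thm:max},
\begin{align*}
\Bigl\|\limsup_{n\to\infty}\bigl|\Sph_{2n}(f)-\EE(f|\I_{G_0^2})\bigr|\Bigr\|_1&\le\norm{Mv_j}_1+\norm{v_j}_1\\
&\le C\eps+C\int|v_j|\bigl(1+\log^+(|v_j|/\eps)\bigr)\,d\mu.
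\end{align*}
Letting $j\to\infty$ and then $\eps\to0$ proves almost sure convergence. The averages are dominated by $Mf\in L^1$, so they converge in $L^1$ too.\qed

\section{Proof of Theorem~\ref{thm:max}}\label{sec:max}

We may assume that $f\ge0$. Choose an integer $R$ for which the right side of \eqref{eq:shadow} with $k=R$ is at most $1/4$. For $N\ge2R$ consider the shell and its balls
\begin{equation*}
A=\{x\in G:N-2R\le|x|\le N\},\qquad A(x,r)=\{y\in A:d(x,y)\le r\}.
\end{equation*}
Note that $\#A\le C\lambda^N$. No constant below depends on~$N$.

\smallskip
\noindent\textit{Step 1. Geometry of the shell.} For $x,y\in A$ we have $2N-4R\le d(x,y)+2(x|y)\le2N$. Put $K=4R+2\delta$. Then \ref{F2} and \eqref{eq:shadow} give, for $x,y,z\in A$ and $r\ge0$,
\begin{gather}
d(x,z)\le\max\{d(x,y),d(y,z)\}+K,\label{eq:ultra}\\
\#A(x,r)\le C\lambda^{-(N-2R-r/2)}\,\#A\le C\lambda^{r/2}.\label{eq:ball}
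\end{gather}
We also claim that
\begin{equation}\label{eq:many}
\#\{x\in A:xh\in A\}\ge\tfrac12\lambda^{N-k}\qquad\text{for }h\in S(2k),\ k\le N.
\end{equation}
Write $h=a^{-1}b$ with $|a|=|b|=k$. For $v\in S(N-k)$ we have $|va|=N-2(v^{-1}|a)$ and $|vb|=N-2(v^{-1}|b)$. By the choice of $R$, both $x=va$ and $xh=vb$ lie in $A$ for at least half of these~$v$. This proves the claim.

\smallskip
\noindent\textit{Step 2. The covering argument.} Let $\PP$ be the product of the uniform probability measure on $A$ with $\mu$. On $A\times X$ define
\begin{equation*}
f^*(x,\omega)=\max_{0\le k\le N}\lambda^{-k}\sum_{y\in A(x,2k)}f(T_y^{-1}\omega).
\end{equation*}
Fix $\omega$ and $t>0$. For each $x$ with $f^*(x,\omega)>t$, take a ball $A(x,2k)$ attaining the maximum. Go through these balls in order of decreasing radius, keeping each one that is disjoint from those already kept. Let $A(x_i,2k_i)$ be the balls kept. Every ball in the list meets one of these with at least the same radius, so by \eqref{eq:ultra} its centre lies in some $A(x_i,2k_i+K)$. By \eqref{eq:ball} and disjointness,
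\begin{equation*}
\#\{x:f^*(x,\omega)>t\}\le C\sum_i\lambda^{k_i}\le\frac Ct\sum_{y\in A}f(T_y^{-1}\omega).
\end{equation*}
Integrating in $\omega$ gives $\PP\{f^*>t\}\le C\norm f_1/t$.

By \eqref{eq:ball} there is also a constant $C_0$ such that $f^*\le C_0\sup f$. Apply these two bounds to $f\one_{\{f>t\}}$ and $f\one_{\{f\le t\}}$ respectively. This gives $\PP\{f^*>2C_0t\}\le Ct^{-1}\int_{\{f>t\}}f\,d\mu$. Integrating over $t>\eps$, we get
\begin{equation}\label{eq:star}
\int f^*\,d\PP\le C\eps+C\int f\log^+(f/\eps)\,d\mu.
\end{equation}

\smallskip
\noindent\textit{Step 3. Averaging over the shell.} Let $k\le N$. In the definition of $f^*$, keep only the terms $y=xh$ with $h\in S(2k)$. By \eqref{eq:many} and \eqref{eq:growth},
\begin{equation*}
\frac1{\#A}\sum_{x\in A}f^*(x,T_x\omega)\ge\lambda^{-k}\sum_{h\in S(2k)}\frac{\#\{x\in A:xh\in A\}}{\#A}\,f(T_h^{-1}\omega)\ge C^{-1}\Sph_{2k}(f)(\omega).
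\end{equation*}
The left side does not depend on $k$, and its integral over $X$ is $\int f^*\,d\PP$. Hence $\norm{\max_{k\le N}\Sph_{2k}(f)}_1\le C\int f^*\,d\PP$. The theorem follows from \eqref{eq:star} on letting $N\to\infty$.\qed

\begin{thebibliography}{99}

\bibitem{Bab} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. \textbf{129} (2002), 61--76.

\bibitem{BF} U. Bader, A. Furman, \emph{Some ergodic properties of metrics on hyperbolic groups}, arXiv:1707.02020.

\bibitem{Bea} A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{Bow} L. Bowen, \emph{The type and stable type of the boundary of a Gromov hyperbolic group}, Geom. Dedicata \textbf{172} (2014), 363--386; arXiv:1209.2181.

\bibitem{BBR} L. Bowen, A. Bufetov, O. Romaskevich, \emph{Mean convergence of Markovian spherical averages for measure-preserving actions of the free group}, arXiv:1502.01797.

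\bibitem{BN1} L. Bowen, A. Nevo, \emph{Geometric covering arguments and ergodic theorems for free groups}, Enseign. Math. \textbf{59} (2013), 133--164; arXiv:0912.4953.

\bibitem{BN2} L. Bowen, A. Nevo, \emph{Von Neumann and Birkhoff ergodic theorems for negatively curved groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 1113--1147; arXiv:1303.4109.

\bibitem{BowSer} R. Bowen, C. Series, \emph{Markov maps associated with Fuchsian groups}, Publ. Math. IH\'ES \textbf{50} (1979), 153--170.

\bibitem{BH} M. R. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Buf} A. I. Bufetov, \emph{Convergence of spherical averages for actions of free groups}, Ann. of Math. \textbf{155} (2002), 929--944.

\bibitem{BKK} A. I. Bufetov, M. Khristoforov, A. Klimenko, \emph{Ces\`aro convergence of spherical averages for measure-preserving actions of Markov semigroups and groups}, Int. Math. Res. Not. (2012), 4797--4829.

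\bibitem{BKS} A. I. Bufetov, A. Klimenko, C. Series, \emph{Convergence of spherical averages for actions of Fuchsian groups}, Comment. Math. Helv. \textbf{98} (2023), 41--134; arXiv:1805.11743.

\bibitem{BufSer} A. I. Bufetov, C. Series, \emph{A pointwise ergodic theorem for Fuchsian groups}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011), 145--159.

\bibitem{Coo} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. \textbf{159} (1993), 241--270.

\bibitem{Gui} Y. Guivarc'h, \emph{G\'en\'eralisation d'un th\'eor\`eme de von Neumann}, C. R. Acad. Sci. Paris S\'er. A \textbf{268} (1969), 1020--1023.

\bibitem{Nevo} A. Nevo, \emph{Harmonic analysis and pointwise ergodic theorems for noncommuting transformations}, J. Amer. Math. Soc. \textbf{7} (1994), 875--902.

\bibitem{NS} A. Nevo, E. M. Stein, \emph{A generalization of Birkhoff's pointwise ergodic theorem}, Acta Math. \textbf{173} (1994), 135--154.

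\bibitem{Pat} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{Tao} T. Tao, \emph{Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group}, Forum Math. Sigma \textbf{3} (2015), e27.

\end{thebibliography}

\end{document}
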